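\documentclass[a4paper, UKenglish, cleveref, numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{stmaryrd}

\newcommand{\eqdef}{\triangleq}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Atoms}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Cont}{\mathsf{C}_E}
\newcommand{\hole}{\square}

\title{Syntactic Models for Continuous Algebras with Hypotheses}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Algebraic language theory}
\keywords{Kleene algebra, hypotheses, least fixpoints, syntactic algebra}

\begin{document}
\maketitle

\begin{abstract}
Kleene algebra and many of its variants can be interpreted in complete lattices equipped with join-preserving operations. Mulder, Pous and Wagemaker recently showed that an inequation follows from a set of \emph{hypotheses} in all such continuous models precisely when an inclusion holds between two \emph{closed languages}. We give a short and self-contained proof of this theorem, in its full generality. Fixpoints are dealt with by one application of the fusion rule. Hypotheses are dealt with by observing that a language is closed under them exactly when its syntactic model satisfies them. We use nothing about the closure operator beyond its definition, and the model of closed languages, on which the original proof rests, comes out as a corollary.
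\end{abstract}

\section{Introduction}
\label{sec:intro}

Kleene algebra (KA)~\cite{Conway71,Kozen94} axiomatises the operations of regular expressions. When it is applied to programs, the laws of interest usually depend on hypotheses, stating for instance that two actions commute. For star-continuous Kleene algebras, Doumane, Kuperberg, Pous and Pradic turned such conditional laws into questions about languages: one closes the languages of the two sides under the hypotheses, and compares the results~\cite[Theorem~2]{DKPP19}. Closures of this kind are also available for pomsets~\cite{KBSWZ20}, and they underlie a toolbox for completeness proofs~\cite{PRW24}.

Mulder, Pous and Wagemaker~\cite{MPW26} have lifted this characterisation from words to arbitrary signatures. Their setting is determined by a signature $\Sigma$ and a set $E$ of linear and regular equations. Expressions are built from $\Sigma$, finite sums and least fixpoints. Each expression $e$ denotes a language $\sem e$, that is, a set of terms modulo $E$, and each set $H$ of hypotheses induces a closure operator $H^*$ on languages. Writing $\Cont$ for the class of continuous models of $E$, their main theorem~\cite[Theorem~4.1]{MPW26} reads
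\begin{align*}
  \Cont\models H\rightarrow e\leq f \iff H^*\sem e\subseteq H^*\sem f\enspace.
\end{align*}
It applies to languages of words, of multisets, of series-parallel pomsets and of trees alike.

We give a simpler proof of this theorem, in two steps.
\begin{enumerate}
\item Join-preserving homomorphisms commute with the interpretation of expressions (\Cref{lem:transfer}). Valuations may thus be replaced by such homomorphisms out of the algebra of languages, after which fixpoints play no further role.
\item Given a language $L$, send each language $K$ to the set of contexts $C$ that take it out of $L$:
\begin{align*}
  h_L(K)\eqdef\set{C\mid CK\not\subseteq L}\enspace.
\end{align*}
The image of $h_L$ is a continuous model, whatever $L$ is. The statement that $h_L$ satisfies $H$ is, up to contraposition, the definition of $L$ being $H$-closed (\Cref{lem:syntactic}).
\end{enumerate}
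It follows that the $H$-closed languages are exactly those recognised by models of $H$ (\Cref{prop:recognition}). Both directions of the theorem can be read off from this description.

The tools involved are classical. The first step is the fusion rule for least fixpoints~\cite{MPC95}, used in the manner of Mezei and Wright's theorem on equational sets~\cite{MW67}. For words, the image of $h_L$ is the complete version of Pol\'ak's syntactic semiring~\cite{Polak01}, and it is isomorphic to Clark's syntactic concept lattice~\cite{Clark11}. These lattices were used by Wurm to obtain completeness for the full Lambek calculus~\cite{Wurm13}, and were studied by Kuznetsov for infinitary action logic~\cite{Kuznetsov25}. In lattice theory, algebras with join-preserving operations are known as sup-algebras; their quotients are described in~\cite{ZL15}. Closed languages are one-sided analogues of the saturated elements used to present quotients of quantales~\cite{Russo17}. What we add is the observation that fusion and syntactic models suffice for the theorem above.

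\subparagraph*{Contributions}
We recall the framework of~\cite{MPW26} and derive its factorisation theorem from the fusion rule (\Cref{sec:framework}). We characterise closed languages by recognition, and deduce the main theorem (\Cref{sec:closure}). No restriction is added: the signature, the variables and the hypotheses may be infinite, and fixpoints may be nested anywhere. The only results used without proof are the Knaster--Tarski theorem and the existence of free algebras. We then recover the canonical model of closed languages, and obtain a variant for finite models (\Cref{sec:consequences}).

\subparagraph*{On the difference between the two proofs}
The proof in~\cite{MPW26} has three parts.
\begin{itemize}
\item Interpretations are shown to factor through languages. This takes one induction on expressions for each inequality, over varying sets of variables, together with lemmas on the substitution of languages. Here there is a single induction, and no substitution.
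\item Closed languages are made into a model, in which $H^*\sem\_$ is shown to be an interpretation. This requires commuting $H^*$ with the operations, through general lemmas on least closures. Here this part is replaced by the explicit map $h_L$, which does not mention $H$.
\item The atoms that lie below $f$ in a model of $H$ are shown to form a closed language. We keep this idea: it is the second half of \Cref{prop:recognition}.
\end{itemize}

\section{Preliminaries}
\label{sec:preliminaries}

All algebras and homomorphisms are over one signature $\Sigma$, whose symbols have finite arities. The subsets of an algebra form an algebra, with
\begin{align*}
  s(K_1,\dots,K_n)\eqdef\set{s(a_1,\dots,a_n)\mid a_1\in K_1,\dots,a_n\in K_n}\enspace.
\end{align*}

A function between complete lattices is \emph{continuous} if it preserves all joins, including the empty join $\bot$; it is then monotone. By the Knaster--Tarski theorem~\cite{Tarski55}, a monotone function $F$ on a complete lattice has a least fixpoint $\mu F$, and $F(m)\leq m$ implies $\mu F\leq m$. We need the following well-known consequence~\cite{MPC95}.

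\begin{lemma}[Fusion]
  \label{lem:fusion}
  Let $M,N$ be complete lattices, let $F\colon M\to M$ and $G\colon N\to N$ be monotone, and let $h\colon M\to N$ be continuous. If $h\circ F=G\circ h$ then $h(\mu F)=\mu G$.
\end{lemma}
\begin{proof}
  As $h(\mu F)$ is a fixpoint of $G$, we have $\mu G\leq h(\mu F)$. Conversely, let $m$ be the join of all $p$ with $h(p)\leq\mu G$. By continuity $h(m)\leq\mu G$, so that $h(F(m))=G(h(m))\leq G(\mu G)=\mu G$. Hence $F(m)\leq m$, which gives $\mu F\leq m$ and $h(\mu F)\leq h(m)\leq\mu G$.
\end{proof}

A \emph{complete algebra} is an algebra whose carrier is a complete lattice and whose operations are monotone. A \emph{morphism} between complete algebras is a continuous homomorphism.

\section{Framework}
\label{sec:framework}

Expressions, models and Horn sentences are those of~\cite[Section~3]{MPW26}.

\subsection{Expressions}

Let $X$ be a set of \emph{variables}, and $R$ a disjoint, countably infinite set of \emph{recursion variables}.

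\begin{definition}
  \emph{Open expressions} are generated by the grammar
  \begin{align*}
    e,f ::= x \mid s(e_1,\dots,e_n) \mid 0 \mid e+f \mid \mu y.e
    \tag{$x\in X\cup R$, $y\in R$, $s\in\Sigma$}
  \end{align*}
  An \emph{expression} is an open expression in which every recursion variable is bound by a $\mu$.
\end{definition}

Given a complete algebra $M$ and a function $\rho\colon X\cup R\to M$, we set
\begin{gather*}
  [x]_\rho\eqdef\rho(x)\qquad
  [0]_\rho\eqdef\bot\qquad
  [e+f]_\rho\eqdef[e]_\rho\vee[f]_\rho\\
  [s(e_1,\dots,e_n)]_\rho\eqdef s([e_1]_\rho,\dots,[e_n]_\rho)\qquad
  [\mu y.e]_\rho\eqdef\mu\bigl(m\mapsto[e]_{\rho[y\mapsto m]}\bigr)\enspace.
\end{gather*}
Each clause preserves monotonicity in $\rho$, so the fixpoint in the last one exists. A \emph{valuation} is a function $\sigma\colon X\to M$. The \emph{interpretation} $\widehat\sigma(e)$ of an expression $e$ is $[e]_\rho$, where $\rho$ extends $\sigma$ with the value $\bot$ on $R$.

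\begin{lemma}
  \label{lem:transfer}
  For all morphisms $h\colon M\to N$, valuations $\sigma\colon X\to M$ and expressions $e$, we have $h(\widehat\sigma(e))=\widehat{h\circ\sigma}(e)$.
\end{lemma}
\begin{proof}
  Since $h(\bot)=\bot$, it is enough to prove $h([e]_\rho)=[e]_{h\circ\rho}$ for all $\rho$, by induction on the open expression $e$. Variables are immediate, and $h$ preserves $\bot$, $\vee$ and the operations of $\Sigma$. For $\mu y.e$, put $F(m)\eqdef[e]_{\rho[y\mapsto m]}$ and $G(n)\eqdef[e]_{(h\circ\rho)[y\mapsto n]}$. The induction hypothesis gives $h\circ F=G\circ h$, and \Cref{lem:fusion} gives $h(\mu F)=\mu G$.
\end{proof}

\subsection{Models}

Let $E$ be a set of universally quantified equations between $\Sigma$-terms. We assume that they are \emph{linear and regular}: any variable of an equation occurs exactly once in its left-hand side and exactly once in its right-hand side.

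\begin{definition}
  A \emph{continuous model} is a complete algebra that satisfies $E$, and each of whose operations is continuous in each argument separately.
\end{definition}

Let $\Atoms$ be the algebra of terms over $X$ modulo $E$; its elements are called \emph{atoms}. It is free: a valuation $\sigma$ into an algebra $M$ satisfying $E$ extends uniquely to a homomorphism $\sigma^\sharp\colon\Atoms\to M$. A \emph{language} is a set of atoms, and $\Lang$ is the algebra of languages, ordered by inclusion. The next fact goes back to Gautam~\cite{Gautam57}.

\begin{lemma}
  \label{lem:lang}
  $\Lang$ is a continuous model.
\end{lemma}
\begin{proof}
  Its operations preserve unions in each argument by definition. Let $t$ be a term with variables $x_1,\dots,x_n$, each occurring once. Distinct arguments of a symbol in $t$ share no variable, so an induction on $t$ yields $t(K_1,\dots,K_n)=\set{t(a_1,\dots,a_n)\mid\forall i,~a_i\in K_i}$. For the two sides of an equation of $E$ these sets coincide, because $\Atoms$ satisfies $E$.
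\end{proof}

The \emph{language of an expression} $e$ is $\sem e\eqdef\widehat\eta(e)$, where $\eta\colon X\to\Lang$ maps $x$ to $\set x$. We call \emph{evaluation} a morphism from $\Lang$ to a continuous model. The following statement contains the factorisation theorem of~\cite[Section~3.2]{MPW26}.

\begin{theorem}
  \label{thm:factor}
  Every valuation $\sigma$ into a continuous model is of the form $h\circ\eta$ for some evaluation $h$. Whenever $\sigma=h\circ\eta$ for an evaluation $h$, we have $\widehat\sigma(e)=h\sem e$ for all expressions $e$.
\end{theorem}
\begin{proof}
  The function $h(K)\eqdef\bigvee_{a\in K}\sigma^\sharp(a)$ is continuous and satisfies $h\circ\eta=\sigma$. Using the continuity of $s$ in one argument after the other, we get
  \begin{align*}
    h(s(K_1,\dots,K_n))
    =\bigvee_{a_1\in K_1,\dots,a_n\in K_n}s(\sigma^\sharp(a_1),\dots,\sigma^\sharp(a_n))
    =s(h(K_1),\dots,h(K_n))\enspace.
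  \end{align*}
  The second claim is \Cref{lem:transfer} for the valuation $\eta$.
\end{proof}

\subsection{Horn sentences}

An \emph{inequation} $e\leq f$ is a pair of expressions. A valuation $\sigma$ \emph{satisfies} it if $\widehat\sigma(e)\leq\widehat\sigma(f)$, and an evaluation $h$ \emph{satisfies} it if $h\sem e\leq h\sem f$. Given a set $H$ of inequations, the \emph{hypotheses}, we write $M\models H\rightarrow e\leq f$ when each valuation into $M$ that satisfies all members of $H$ satisfies $e\leq f$. We write $\Cont\models H\rightarrow e\leq f$ when this is so for every continuous model $M$. By \Cref{thm:factor}, valuations and evaluations are interchangeable here:

\begin{corollary}
  \label{cor:horn}
  For a continuous model $M$, we have $M\models H\rightarrow e\leq f$ if and only if every evaluation $h\colon\Lang\to M$ satisfying $H$ satisfies $e\leq f$.
\end{corollary}

\section{Closed language interpretation}
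\label{sec:closure}

From now on, $H$ is an arbitrary set of hypotheses. This section recalls the operator $H^*$ and proves the following result.

\begin{theorem}[{\cite[Theorem~4.1]{MPW26}}]
  \label{thm:main}
  For all expressions $e,f$,
  \begin{align*}
    \Cont\models H\rightarrow e\leq f \iff H^*\sem e\subseteq H^*\sem f\enspace.
  \end{align*}
\end{theorem}

\subsection{Contexts}

An \emph{elementary context} is a function $a\mapsto s(a_1,\dots,a_{i-1},a,a_{i+1},\dots,a_n)$ on atoms, where the atoms $a_j$ are fixed; we denote it by $s(a_1,\dots,\hole,\dots,a_n)$. A \emph{context} is a finite composite of elementary contexts, possibly the identity. In other words, contexts are the functions obtained by filling a term with one hole (see Appendix~\ref{app:contexts}). We write $CK$ for the image of a language $K$ under a context $C$.

Call a function $h$ from $\Lang$ to a complete lattice \emph{compatible} if
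\begin{align*}
  h(K)\leq h(K')\quad\text{implies}\quad h(CK)\leq h(CK')
\end{align*}
for all languages $K,K'$ and all contexts $C$.

\begin{lemma}
  \label{lem:compatible}
  Evaluations are compatible.
\end{lemma}
\begin{proof}
  It is enough to consider an elementary context $C=s(a_1,\dots,\hole,\dots,a_n)$. Then $h(CK)=s(h\set{a_1},\dots,h(K),\dots,h\set{a_n})$, which is a monotone function of $h(K)$.
\end{proof}

Conversely, compatibility is all one has to check in order to build a model.

\begin{lemma}
  \label{lem:image}
  Let $h\colon\Lang\to M$ be a continuous and compatible surjection onto a complete lattice. The operations $s(h(K_1),\dots,h(K_n))\eqdef h(s(K_1,\dots,K_n))$ are well defined, and they make $M$ a continuous model and $h$ an evaluation.
\end{lemma}
\begin{proof}
  Fix a position $i$. The language $s(K_1,\dots,K_n)$ is the union of the languages $CK_i$, where $C$ ranges over the contexts $s(a_1,\dots,\hole,\dots,a_n)$ with $a_j\in K_j$ for all $j\neq i$. Its image is thus $\bigvee_C h(CK_i)$, which by compatibility depends on $K_i$ only through $h(K_i)$. Changing the arguments one at a time shows that the operations are well defined.

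  Now $h$ is a surjective homomorphism, so $M$ inherits the equations $E$ from $\Lang$ (\Cref{lem:lang}). It inherits continuity in the same way: for any family $(K_j)_j$ of languages,
  \begin{align*}
    \textstyle
    s(\dots,\bigvee_j h(K_j),\dots)
    =h(s(\dots,\bigcup_j K_j,\dots))
    =\bigvee_j s(\dots,h(K_j),\dots)\enspace.\tag*{\qedhere}
  \end{align*}
\end{proof}

\subsection{Closure under hypotheses}

\begin{definition}
  \label{def:closed}
  A language $L$ is \emph{$H$-closed} if, for all $(e\leq f)\in H$ and all contexts $C$,
  \begin{align*}
    C\sem f\subseteq L\quad\text{implies}\quad C\sem e\subseteq L\enspace.
  \end{align*}
  Such languages are stable under arbitrary intersections. We write $H^*K$ for the least one containing a given language $K$.
\end{definition}

We will compare this notion with the following one.

\begin{definition}
  An evaluation $h\colon\Lang\to M$ \emph{recognises} a language $L$ \emph{at} $m\in M$ if, for all languages $K$,
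  \begin{align*}
    K\subseteq L\iff h(K)\leq m\enspace.
  \end{align*}
\end{definition}
By continuity, $h$ recognises exactly one language at each $m$, namely $\set{a\mid h\set a\leq m}$.

\subsection{Syntactic models}

For any language $L$, define
\begin{align*}
  h_L(K)\eqdef\set{C\text{ a context}\mid CK\not\subseteq L}
  \qquad\qquad
  M_L\eqdef\set{h_L(K)\mid K\in\Lang}\enspace.
\end{align*}
We order $M_L$ by inclusion and call it the \emph{syntactic model} of $L$.

\begin{lemma}
  \label{lem:syntactic}
  The function $h_L\colon\Lang\to M_L$ is an evaluation, for the operations of \Cref{lem:image}, and it recognises $L$. It satisfies $H$ if and only if $L$ is $H$-closed.
\end{lemma}
\begin{proof}
  A context takes a union out of $L$ exactly when it takes one of its members out of $L$, so $h_L$ preserves unions. Hence $M_L$ is a complete lattice whose joins are unions, and $h_L$ is a continuous surjection. It is compatible because $D\in h_L(CK)$ if and only if $D\circ C\in h_L(K)$. Thus \Cref{lem:image} applies.

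  Let $m\eqdef h_L(L)$. If $K\subseteq L$ then $h_L(K)\subseteq m$. If $K\not\subseteq L$ then the identity context lies in $h_L(K)$ but not in $m$. So $h_L$ recognises $L$ at $m$.

  Lastly, $h_L\sem e\subseteq h_L\sem f$ says that $C\sem e\not\subseteq L$ implies $C\sem f\not\subseteq L$ for all $C$. This is the contrapositive of the condition in \Cref{def:closed}.
\end{proof}

\begin{example}
  Take monoids, $X=\set x$ and $H=\set{x\leq x\cdot x}$, and let $L=H^*\set{x^2}=\set{x,x^2}$. A context multiplies by some $x^k$, and we identify it with $k\in\mathbb N$. Then
  \begin{align*}
    h_L\set x=\set{k\mid k\geq 2}\qquad
    h_L\set{x^2}=\set{k\mid k\geq 1}\qquad
    h_L\set{x^3}=\mathbb N\enspace.
  \end{align*}
  So $h_L$ satisfies the hypothesis and refutes $x^3\leq x^2$.
\end{example}

\subsection{Soundness and completeness}

\begin{proposition}
  \label{prop:recognition}
  A language is $H$-closed if and only if it is recognised by an evaluation satisfying $H$.
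\end{proposition}
\begin{proof}
  If $L$ is $H$-closed, take $h_L$. Conversely, suppose that $h$ satisfies $H$ and recognises $L$ at $m$. If $(e\leq f)\in H$ and $C\sem f\subseteq L$, then $h(C\sem e)\leq h(C\sem f)\leq m$ by \Cref{lem:compatible}, whence $C\sem e\subseteq L$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
  Let $K,K'$ be languages, and let $h\colon\Lang\to M$ range over the evaluations satisfying $H$. By the definition of $H^*$ and then \Cref{prop:recognition},
  \begin{align*}
    H^*K\subseteq H^*K'
    &\iff\text{every $H$-closed language containing $K'$ contains $K$}\\
    &\iff\text{for all $h$ and all $m\in M$, $h(K')\leq m$ implies $h(K)\leq m$}\\
    &\iff\text{for all $h$, $h(K)\leq h(K')$}\enspace.\tag{$\star$}
  \end{align*}
  For $K=\sem e$ and $K'=\sem f$, the last line is $\Cont\models H\rightarrow e\leq f$, by \Cref{cor:horn}.
\end{proof}

\section{Consequences}
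\label{sec:consequences}

\subsection{The model of closed languages}

The proof above does not use the canonical model of~\cite[Section~4.3]{MPW26}, but it provides it.

\begin{corollary}
  The $H$-closed languages, with joins $H^*\bigcup_iL_i$ and operations $H^*s(L_1,\dots,L_n)$, form a continuous model. The valuation $x\mapsto H^*\set x$ satisfies $H$, and it interprets each expression $e$ as $H^*\sem e$.
\end{corollary}
\begin{proof}
  Like any closure operator, $H^*$ is a continuous surjection onto the complete lattice of its closed sets. It is compatible by $(\star)$ and \Cref{lem:compatible}, hence an evaluation by \Cref{lem:image}. It satisfies $H$ by $(\star)$, and \Cref{thm:factor} concludes.
\end{proof}

\subsection{Finite models}

Recall that a language is \emph{recognisable} if it is the preimage of a set under a homomorphism from $\Atoms$ to a finite algebra. For words, these are the regular languages.

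\begin{corollary}
  The sentence $H\rightarrow e\leq f$ holds in all finite continuous models if and only if every recognisable $H$-closed language containing $\sem f$ contains $\sem e$.
\end{corollary}
\begin{proof}
  A language recognised by an evaluation $h$ into a finite model is recognisable, through the homomorphism $a\mapsto h\set a$. Conversely, let $L$ be recognisable through $\varphi$. If $\varphi(a)=\varphi(b)$ then $\varphi(Ca)=\varphi(Cb)$ for all contexts $C$, so $h_L\set a=h_L\set b$. There are thus finitely many sets $h_L\set a$, and $M_L$, which consists of their unions, is finite. Hence \Cref{prop:recognition} restricts to recognisable languages and finite models, and so do the last two equivalences in the proof of \Cref{thm:main}.
\end{proof}

\section{Conclusion}

We have proved the characterisation of~\cite{MPW26} from two facts: morphisms preserve least fixpoints, and a language is closed exactly when its syntactic model satisfies the hypotheses. The proof is explicit, in that every invalid sentence $H\rightarrow e\leq f$ is refuted in the syntactic model of $H^*\sem f$.

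We have not addressed the axiomatisations and reductions studied in the second half of~\cite{MPW26}. Syntactic models are continuous, so they cannot refute a sentence that is valid in $\Cont$. Proving that a given finitary axiomatisation derives all such sentences, for a given $H$, still calls for other arguments.

\appendix

\section{Note on contexts}
\label{app:contexts}

In~\cite{MPW26}, a context is the class modulo $E$ of a term in which a designated variable $\hole$ occurs exactly once, and it acts on atoms by substitution for $\hole$. Such a term is either $\hole$ itself or of the form $s(t_1,\dots,c,\dots,t_n)$, where $c$ is again such a term and the $t_j$ have no hole. The resulting functions on atoms are therefore exactly the composites of elementary contexts. Closedness depends only on these functions, so \Cref{def:closed} yields the same operator $H^*$.

As usual, the hole is reserved: it does not occur in $H$, $e$ or $f$, and our set $X$ consists of the other variables. The theorem has to be read in this way. Indeed, take one binary symbol, no equations and $H=\set{x\leq y}$. Then $x\cdot\hole\leq y\cdot\hole$ follows from $H$ by monotonicity, whereas $\set{y\cdot\hole}$ would be $H$-closed, since filling a context with $y$ leaves no hole.

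\end{document}
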